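# Escape of mass for Hecke eigenfunctions on semisimple groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a non-compact arithmetic quotient, the quantum unique ergodicity conjecture of Rudnick and Sarnak [14] includes the assertion that no $L^2$ mass is lost to the cusps. For $SL_2(\mathbb Z)\backslash\mathbb H$ this was the point left open by Lindenstrauss [12], and Soundararajan [17] settled it with an inequality for multiplicative functions. Zaman [19] extended that argument to $SL_2$ over number fields, and de Faveri and Shem-Tov [8] extended it to a hyperbolic $4$-manifold. Cohen, Li and Tao [6] study escape of mass on general finite-area surfaces.

The arithmetic arguments use explicit relations among Fourier coefficients, at infinitely many primes. Silberman and Venkatesh [16] raise the problem of higher rank, and Brooks and Lindenstrauss [2] ask whether a single prime can suffice. In this paper we treat **every semisimple group, using the Hecke operators at one prime**. We show that mass can never escape within a bounded range of heights. We also show that it cannot escape at all unless the Hecke eigenvalues approach those of a representation unitarily induced from a rational parabolic subgroup.

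This falls short of non-escape of mass in general. Tempered eigenvalues are always induced, and for them only the first conclusion applies.

Let $\mathbf G$ be a connected semisimple isotropic group over $\mathbb Q$, and put $X=\mathbf G(\mathbb Q)\backslash \mathbf G(\mathbb A)$. Groups over number fields are covered by restriction of scalars. Fix a prime $p$ at which $\mathbf G$ is unramified. Let $K$ be a hyperspecial subgroup of $G=\mathbf G(\mathbb Q_p)$, and let $\mathcal H$ be the Hecke algebra of $(G,K)$.

A *Hecke eigenvector* in a representation of $G$ is a non-zero $K$-fixed vector on which $\mathcal H$ acts by a character $\lambda$. For a parabolic subgroup $P=MN$ of $G$, let $\mathcal I_P$ be the set of characters of $\mathcal H$ obtained by normalized induction from irreducible unitary unramified representations of $M$. Let $\mathcal I$ be the union of the sets $\mathcal I_P$ over the proper parabolic subgroups *defined over $\mathbb Q$*. Finally, let $h$ be the logarithmic height on $X$, defined in §2. For $SL_2$ it is $\log y+O(1)$.

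**Theorem 1.** *Let $\phi\in L^2(X)$ be a Hecke eigenvector of norm $1$, with eigenvalue $\lambda$.*

(i) *There is a function $\epsilon(s)\to0$ as $s\to\infty$, independent of $\phi$, such that*
$$\int_{|h-s|\le 1}|\phi|^2\le \epsilon(s).$$

(ii) *If $\lambda$ lies in a compact set $\mathcal C$ of characters disjoint from $\mathcal I$, then for $s\ge0$*
$$\int_{h\ge s}|\phi|^2\le Ce^{-cs},$$
*where $C$ and $c>0$ depend on $\mathcal C$ but not on $\phi$.*

Nothing is assumed about $\phi$ away from $p$. The bounds are therefore uniform in the Laplace eigenvalue, the weight and the level prime to $p$. They require neither cuspidality nor any bound towards the Ramanujan conjecture.

For an example, take $\mathbf G=PGL_2(D)$, where $D$ is a central division algebra of odd degree $d$. The Satake parameter of a unitary representation of $GL_d$ is stable under $z\mapsto 1/\bar z$, so every member of $\mathcal I$ has a Satake eigenvalue on the unit circle. Part (ii) thus applies to any family whose Satake eigenvalues stay away from that circle. By the bound of Luo, Rudnick and Sarnak [13], this includes all forms of Speh type, with eigenvalues $p^{\pm1/2}z_i$ where $z_1,\dots,z_d$ belong to a unitary cusp form on $GL_d$.

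We deduce Theorem 1 from a statement about approximate eigenfunctions.

**Proposition 2.** *Let $u_j\in L^2(X)$ be $K$-fixed unit vectors, and let $\lambda$ be a character of $\mathcal H$ with $\|Tu_j-\lambda(T)u_j\|\to0$ for every $T\in\mathcal H$. Let $s_j\to\infty$. Then*
$$\int_{|h-s_j|\le1}|u_j|^2\to0 .$$
*If $\lambda\notin\mathcal I$, then also $\int_{h\ge s_j}|u_j|^2\to0$.*

The condition $\lambda\notin\mathcal I$ cannot be dropped. On the modular surface, slowly varying truncations of $y^{1/2+it}$ are approximate eigenfunctions that lie entirely in the cusp.

In place of identities for Fourier coefficients we use the following local result. Let $P=MN$ be a proper parabolic subgroup of $G$. Choose a cocharacter $\omega$ with centralizer $M$ that is positive on the roots of $N$, and put $a=\omega(p)$. Then $a$ is central in $M$ and contracts $N$.

**Theorem 3.** *Let $\sigma$ be any unitary representation of $P$, and let $\operatorname{Ind}_P^G\sigma$ be the unitarily induced representation.*

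(i) *If $\sigma(a)$ has no eigenvector, then $\operatorname{Ind}_P^G\sigma$ has no Hecke eigenvector.*

(ii) *In general, every Hecke eigenvector in $\operatorname{Ind}_P^G\sigma$ takes its values in the $N$-fixed vectors of $\sigma$, and its eigenvalue belongs to $\mathcal I_P$.*

It matters that $\sigma$ is arbitrary. In the application it accounts for all Fourier coefficients along $N$ at once. These may be non-abelian, they need not be unique, and their stabilizers may act by non-tempered representations.

The proof considers the boundary values of an eigenvector on the flag variety. We show that they vanish on an open set so large that it contains a member of every pair of opposite directions. On the other hand, the invariant inner product must pair some opposite directions non-trivially.

Weich and Wolf [18] used boundary values to exclude tempered $L^2$ eigenvalues on certain real locally symmetric spaces of infinite volume. Edwards and Oh [7] used pairs of opposite flags to exclude positive $L^2$ eigenfunctions. Our local computations use the Bruhat filtration, as in Bernstein and Zelevinsky [1] and Casselman [4], together with Mautner's lemma. The passage from Proposition 2 to exponential decay follows the familiar argument for Schrödinger eigenfunctions outside the essential spectrum.

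## 2. From Theorem 3 to Proposition 2 and Theorem 1

Fix a minimal rational parabolic subgroup $\mathbf P_0$, with simple roots $\Delta$ and half sum of positive roots $\rho_0$. Fix a maximal compact subgroup $\mathbf K=\prod_v K_v$ with $K_p=K$ and $\mathbf G(\mathbb A)=\mathbf P_0(\mathbb A)\mathbf K$. Let $H:\mathbf G(\mathbb A)\to\mathfrak a_0$ be the logarithmic Iwasawa projection. Note that $H(yg)-H(y)$ is bounded uniformly in $y$ when $g$ lies in a compact set. Define
$$h(x)=\sup_{\gamma\in\mathbf G(\mathbb Q)}2\rho_0(H(\gamma x)).$$

For $\Theta\subset\Delta$, let $\mathbf P_\Theta$ be the standard parabolic subgroup whose Levi factor has simple roots $\Delta\setminus\Theta$. Put
$$\mathfrak S_t=\{y\in\mathbf G(\mathbb A):\alpha(H(y))\ge -t\text{ for all }\alpha\in\Delta\}.$$
We use the following facts from reduction theory (see [11] and [10, §2.1]). For some $t_0$ we have $\mathbf G(\mathbb Q)\mathfrak S_{t_0}=\mathbf G(\mathbb A)$. For each $t$ there is a constant $C_t$ such that, for $y\in\mathfrak S_t$ and $\gamma\in\mathbf G(\mathbb Q)$:

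- $\rho_0(H(\gamma y))\le\rho_0(H(y))+C_t$;
- if $\gamma y\in\mathfrak S_t$, then $|H(\gamma y)-H(y)|\le C_t$;
- if $\gamma y\in\mathfrak S_t$ and $\alpha(H(y))>C_t$ for all $\alpha\in\Theta$, then $\gamma\in\mathbf P_\Theta(\mathbb Q)$.

Choose a Borel section $x\mapsto\tilde x\in\mathfrak S_{t_0}$, and write $d_\alpha(x)=\alpha(H(\tilde x))$. Then $h(x)=2\rho_0(H(\tilde x))+O(1)$. Moreover, for each $g\in G$ there is a constant $C_g$ with
$$|d_\alpha(xg)-d_\alpha(x)|\le C_g,\tag{2.1}$$
and
$$\widetilde{xg}\in\mathbf P_\Theta(\mathbb Q)\,\tilde xg\qquad\text{if }d_\alpha(x)>C_g\text{ for all }\alpha\in\Theta.\tag{2.2}$$

We also need Mackey's imprimitivity theorem [9, Chapter 6]. It states that if a unitary representation of $G$ carries a non-degenerate covariant $*$-representation of $C_0(Q\backslash G)$, for a closed subgroup $Q$, then it is unitarily induced from $Q$.

*Proof of Proposition 2.* If either assertion fails, pass to a subsequence on which the integral in question is bounded below by a positive number.

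Let $\mathcal V$ be the Hilbert space ultrapower of $L^2(X)$ along a non-principal ultrafilter. The group $G$ acts on $\mathcal V$ by unitary operators. Every uniformly bounded sequence of Borel functions on $X$ acts by multiplication, and these multipliers commute with each other. On $K$-fixed vectors each element of $\mathcal H$ is a finite combination of translations, so $u=(u_j)$ is a Hecke eigenvector with eigenvalue $\lambda$.

Let $E_\alpha$ be the strong limit, as $R\to\infty$, of multiplication by $1_{d_\alpha\le R}$ on $\mathcal V$. By (2.1) this projection commutes with $G$. The projections
$$E(\Theta)=\prod_{\alpha\in\Theta}(1-E_\alpha)\prod_{\alpha\notin\Theta}E_\alpha\qquad(\Theta\subset\Delta)$$
therefore commute with $G$, and they sum to $1$. Since $h$ is bounded wherever all the $d_\alpha$ are bounded, the multiplier $(1_{h\ge s_j-1})_j$ annihilates $E(\emptyset)\mathcal V$. Also, for each fixed $g$, the indicator function of the set where the hypothesis of (2.2) fails annihilates $E(\Theta)\mathcal V$.

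Suppose first that $\int_{h\ge s_j}|u_j|^2$ is bounded below. Then $E(\Theta)u\neq0$ for some non-empty $\Theta$. Put $P=\mathbf P_\Theta(\mathbb Q_p)$. Let a locally constant function $\psi$ on $P\backslash G$ act by multiplication by $x\mapsto\psi(\tilde x_p)$. By (2.2), this action is covariant on $E(\Theta)\mathcal V$.

Consider the closed subspace generated by $E(\Theta)u$ under $G$ and these multipliers. It is separable, and vectors with open stabilizer are dense in it, so $G$ acts continuously on it. By Mackey's theorem it has the form $\operatorname{Ind}_P^G\sigma$. Theorem 3(ii) gives $\lambda\in\mathcal I_P$, which proves the second assertion.

Suppose now that $\int_{|h-s_j|\le1}|u_j|^2$ is bounded below. Then for some non-empty $\Theta$ and some $R$, the indicator functions of the sets
$$L_j=\{x:\ |h(x)-s_j|\le1,\ \ d_\alpha(x)\le R\text{ for all }\alpha\notin\Theta\}$$
define a multiplier that does not annihilate $E(\Theta)u$. Let $\rho_\Theta$ be the half sum of the roots in the unipotent radical of $\mathbf P_\Theta$, and put $h_\Theta(x)=2\rho_\Theta(H(\tilde x))$. Since $\rho_0-\rho_\Theta$ is in the span of $\Delta\setminus\Theta$, the function $h_\Theta-s_j$ is bounded on $L_j$, uniformly in $j$.

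Again put $P=\mathbf P_\Theta(\mathbb Q_p)$. Let $\delta_P$ be its modulus character, with kernel $P^1$ and image $e^{\beta\mathbb Z}$, where $\beta>0$. Extend $\delta_P$ to a right $K$-invariant function on $G=PK$. The map $g\mapsto(Pg,\log\delta_P(g))$ identifies $P^1\backslash G$ with $(P\backslash G)\times\beta\mathbb Z$. Define
$$z_j(x)=\Big(P\tilde x_p,\ \beta\Big\lfloor\frac{h_\Theta(x)-s_j}{\beta}\Big\rfloor\Big)\in P^1\backslash G.$$
Under the hypothesis of (2.2), the product formula gives
$$h_\Theta(xg)-h_\Theta(x)=\log\delta_P(\tilde x_pg)-\log\delta_P(\tilde x_p)\in\beta\mathbb Z,$$
and hence $z_j(xg)=z_j(x)g$. The multipliers $(\psi\circ z_j)_j$, for $\psi\in C_c^\infty(P^1\backslash G)$, therefore act covariantly on $E(\Theta)\mathcal V$.

Let $\mathcal W$ be the closed span of their ranges in $E(\Theta)\mathcal V$. It is $G$-stable. The sets $z_j(L_j)$ lie in a fixed compact set, so the projection of $u$ to $\mathcal W$ is non-zero, and it is a Hecke eigenvector. Applying Mackey's theorem as before, we obtain a Hecke eigenvector in a representation
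$$\operatorname{Ind}_{P^1}^G\sigma^1=\operatorname{Ind}_P^G\sigma,\qquad \sigma=\operatorname{Ind}_{P^1}^P\sigma^1 .$$
The space of $\sigma$ is an orthogonal sum indexed by $P/P^1\simeq\mathbb Z$. Since $\delta_P(a)\ne1$, the operator $\sigma(a)$ shifts the index by a non-zero amount, and so has no eigenvector. This contradicts Theorem 3(i). ∎

*Proof of Theorem 1.* The algebra $\mathcal H$ has finitely many generators $T_1,\dots,T_m$, by the Satake isomorphism [3]. They are bounded on $L^2(X)$, so any sequence of eigenvalues has a convergent subsequence. Part (i) now follows from Proposition 2.

For (ii), we claim that there are $s_0$ and $C_1$ such that
$$\|u\|^2\le C_1\sum_{i=1}^m\|T_iu-\lambda(T_i)u\|^2\tag{2.3}$$
for all $\lambda\in\mathcal C$ and all $K$-fixed $u$ supported on $\{h\ge s_0\}$. Otherwise, by the compactness of $\mathcal C$, there would be unit vectors $u_j$ supported on $\{h\ge j\}$ that satisfy the hypothesis of Proposition 2 for some $\lambda\in\mathcal C$. The proposition forbids this.

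Choose $b$ so that $|h(xg)-h(x)|<b$ for all $x$ and all $g$ in the supports of the $T_i$. The function $u=1_{h\ge s}\phi$ is $K$-fixed, and
$$(T_iu-\lambda(T_i)u)(x)=\int_GT_i(g)\big(1_{h\ge s}(xg)-1_{h\ge s}(x)\big)\phi(xg)\,dg .$$
The integrand vanishes unless $|h(xg)-s|<b$. Put $\mu(s)=\int_{h\ge s}|\phi|^2$. For $s\ge s_0$, (2.3) gives
$$\mu(s+b)\le\mu(s)\le C_2\big(\mu(s-b)-\mu(s+b)\big),$$
with $C_2$ independent of $\phi$ and $s$. Thus $\mu(s+b)\le\frac{C_2}{C_2+1}\mu(s-b)$, and (ii) follows by iteration. ∎

## 3. Preliminaries on the principal series

The rest of the paper is local. The group $G$ is quasi-split. After conjugating $M$ and $a$ within $P$, we may choose a Borel subgroup $B=TU\subset P$ with $T\subset M$, such that the vertex fixed by $K$ lies in the apartment of $T$. Let $W$ be the relative Weyl group, and $\rho$ the half sum of the positive roots, counted with multiplicity. The cocharacter $\omega$ is dominant.

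For an unramified character $\chi$ of $T$, let $I(\chi)$ be the space of locally constant functions $f$ on $G$ with $f(bg)=(\chi\delta_B^{1/2})(b)f(g)$. The group acts by right translation. Define the real part $\nu$ of $\chi$ by
$$|\chi(\eta(p))|=p^{-\langle\nu,\eta\rangle}$$
for all cocharacters $\eta$ of $T$ defined over $\mathbb Q_p$.

We use one standard fact: *every irreducible smooth representation with a non-zero $K$-fixed vector is a quotient of some $I(\chi)$ with $\nu$ dominant.* Indeed, such a representation is the spherical constituent of $I(\chi)$ for every $\chi$ in one Weyl orbit [3], so we may take $\nu$ dominant. Let $L$ be the Levi subgroup whose roots are orthogonal to $\nu$. The principal series of $L$ attached to $\chi$ is a twist of a unitary one, so its spherical constituent is a direct summand. The Langlands quotient [15] attached to this summand is spherical, by the Gindikin–Karpelevich formula [5].

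From now on $\nu$ is dominant. Using the Bruhat decomposition, define
$$\kappa(g)=\langle\nu,w\omega\rangle\quad\text{for }g\in BwP,\qquad\qquad \mathcal U=\{g\in G:\kappa(g)\le0\}.$$

**Lemma 3.1.** *The set $\mathcal U$ is open. If $u\in W$ satisfies $u\nu=-\nu$, then for every $g\in G$ at least one of $g$ and $ug$ lies in $\mathcal U$.*

*Proof.* The closure of $BwP$ is contained in the union of the sets $Bw'P$ with $w'\le w$ in the Bruhat order. For such $w'$, the difference $w'\omega-w\omega$ is a non-negative combination of positive coroots, so $\kappa(w')\ge\kappa(w)$. Thus $\kappa$ is upper semicontinuous. As it takes finitely many values, $\mathcal U$ is open.

Suppose that $ug\in BwP$, and choose $t\in T$ that contracts $U$. Then $t^nugP\to wP$ in $G/P$, and so
$$(u^{-1}t^nu)\,gP\to u^{-1}wP .$$
Since $\kappa$ is left $T$-invariant, semicontinuity gives
$$\kappa(g)\le\kappa(u^{-1}w)=\langle u\nu,w\omega\rangle=-\kappa(ug).$$
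Hence $\kappa(g)$ and $\kappa(ug)$ cannot both be positive. ∎

A sesquilinear form on $I(\chi)$ is a distribution on $(B\backslash G)^2$, defined on the sections of a line bundle. We may therefore speak of its support.

**Lemma 3.2.** *The support of a non-zero $G$-invariant sesquilinear form on $I(\chi)$ contains a point $(B,Bu)$, where $u\in W$ and $u\nu=-\nu$.*

*Proof.* The support is a non-empty closed union of $G$-orbits. There are finitely many orbits, represented by the points $(B,Bu)$. Choose one that is open in the support. The form then gives a non-zero invariant functional on the compactly supported sections over this orbit.

The stabilizer of $(B,Bu)$ is $B\cap u^{-1}Bu$. An invariant functional exists only if the character of the stabilizer that defines the bundle equals its modulus character. On $T$, these two characters are
$$(\chi\delta_B^{1/2})(t)\,\overline{(\chi\delta_B^{1/2})(utu^{-1})}\qquad\text{and}\qquad\delta_B^{1/2}(t)\,\delta_B^{1/2}(utu^{-1}).$$
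Taking absolute values gives $\nu+u^{-1}\nu=0$. ∎

**Proposition 3.3.** *Let $\sigma$ be a unitary representation of $P$ in which $\sigma(a)$ has no eigenvector. Let $\ell$ be a linear map from $I(\chi)$ to the space of $\sigma$ such that*
$$\ell(qf)=\delta_P^{1/2}(q)\,\sigma(q)\,\ell(f)\qquad(q\in P).\tag{3.1}$$
*Then $\ell(f)=0$ whenever $f$ is supported in $\mathcal U$.*

*Proof.* Choose open sets $\emptyset=\mathcal U_0\subset\mathcal U_1\subset\dots\subset\mathcal U_n=\mathcal U$ whose successive differences are single $(B,P)$ double cosets. Assume that $\ell$ kills the functions supported in $\mathcal U_{i-1}$, and write $\mathcal U_i\setminus\mathcal U_{i-1}=BwP$.

On functions supported in $\mathcal U_i$, the map $\ell$ then depends only on the restriction to $BwP$. It thus defines a map satisfying (3.1) on the space $J$ of locally constant sections over $B\backslash BwP$ with compact support. We must show that this map is zero.

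Put $P_w=P\cap w^{-1}Bw$. For a compact open subgroup $Q$ of $P$, let $f_Q\in J$ be supported on $BwQ$, with $f_Q(wq)=1$ for $q\in Q$. This is well defined, because $\chi\delta_B^{1/2}$ is trivial on compact subgroups of $B$.

Integration over $P_w$ against the appropriate character gives a $P$-equivariant surjection $C_c^\infty(P)\to J$, which sends $1_Q$ to a multiple of $f_Q$. By the Iwahori factorization [4, §1.4], the subgroups $Q$ with $aQa^{-1}\subset Q$ form a basis of neighbourhoods of the identity in $P$. The $P$-translates of the corresponding functions $f_Q$ therefore span $J$. So it suffices to prove that $\ell(f_Q)=0$ for such $Q$.

Write $Q'=aQa^{-1}$, and let $e_Q$ denote averaging over $Q$. Comparing supports and values at $w$, we find
$$af_Q=(\chi\delta_B^{1/2})(waw^{-1})\,f_{Q'},\qquad e_Qf_{Q'}=\frac{[Q\cap P_w:Q'\cap P_w]}{[Q:Q']}\,f_Q .\tag{3.2}$$
Let $A_+$ be the sum of $\langle\alpha,\omega\rangle$ over the roots $\alpha$ of $N$ with $w\alpha>0$, counted with multiplicity. Let $A_-$ be the same sum over those with $w\alpha<0$. Then
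$$[Q:Q']=\delta_P(a)^{-1}=p^{A_++A_-},\qquad [Q\cap P_w:Q'\cap P_w]=p^{A_+},$$
and
$$\delta_B^{1/2}(waw^{-1})=p^{-\langle\rho,w\omega\rangle}=p^{-(A_+-A_-)/2}.$$
Inserting these values in (3.2) gives
$$e_Q\,a\,f_Q=\chi(waw^{-1})\,\delta_P^{1/2}(a)\,f_Q .$$
By (3.1), the vector $y=\ell(f_Q)$ therefore satisfies
$$\sigma(e_Q)\sigma(a)y=\chi(waw^{-1})\,y .\tag{3.3}$$

Since $w\in\mathcal U$, we have $|\chi(waw^{-1})|=p^{-\kappa(w)}\ge1$. But $\sigma(a)$ is unitary and $\sigma(e_Q)$ is an orthogonal projection. So (3.3) forces $\sigma(e_Q)$ to fix $\sigma(a)y$, and hence $\sigma(a)y=\chi(waw^{-1})y$. As $\sigma(a)$ has no eigenvector, $y=0$. ∎

## 4. Proof of Theorem 3

We realize $\operatorname{Ind}_P^G\sigma$ on functions $F$ from $G$ to the space of $\sigma$, with
$$F(qg)=\delta_P^{1/2}(q)\sigma(q)F(g)\quad(q\in P),\qquad \|F\|^2=\int_K\|F(k)\|^2\,dk .$$

### Part (i): $\sigma(a)$ has no eigenvector

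Suppose that $F$ is a Hecke eigenvector, and let $V$ be the linear span of its translates. Then $V^K=\mathcal HF=\mathbb CF$. A subrepresentation of $V$ that does not contain $F$ has no non-zero $K$-fixed vector. It is then orthogonal to $F$ and to all its translates, and so is zero. Thus $V$ is irreducible.

Choose an equivariant surjection $I(\chi)\to V$, written $f\mapsto F_f$, with $\nu$ dominant. The functions $F_f$ are locally constant, and $\ell(f)=F_f(1)$ satisfies (3.1). The invariant form
$$\mathcal B(f,f')=\langle F_f,F_{f'}\rangle=\int_K\langle\ell(kf),\ell(kf')\rangle\,dk\tag{4.1}$$
is non-zero. By Lemma 3.2, its support contains a point $(B,Bu)$ with $u\nu=-\nu$.

By Lemma 3.1, for each $k\in K$ at least one of $k^{-1}$ and $uk^{-1}$ lies in the open set $\mathcal U$. Since $K$ is compact, there are neighbourhoods $O$ of $B$ and $O'$ of $Bu$ in $B\backslash G$ such that, for every $k\in K$,
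$$Ok^{-1}\subset B\backslash\mathcal U\qquad\text{or}\qquad O'k^{-1}\subset B\backslash\mathcal U .$$

Let $f$ be supported over $O$, and $f'$ over $O'$. Then $kf$ is supported over $Ok^{-1}$, and $kf'$ over $O'k^{-1}$. By Proposition 3.3, for every $k$ one of $\ell(kf)$ and $\ell(kf')$ is zero. Hence (4.1) gives $\mathcal B(f,f')=0$ for all such $f$ and $f'$. This contradicts the fact that $(B,Bu)$ lies in the support of $\mathcal B$.

### Part (ii): arbitrary $\sigma$

Let $\sigma_0$ be the closed span of the eigenvectors of $\sigma(a)$. It is $M$-stable, because $a$ is central in $M$. If $y$ is an eigenvector and $n\in N$, then
$$\|\sigma(n)y-y\|=\|\sigma(a^kna^{-k})y-y\|\to0\qquad(k\to\infty).$$
So $N$ acts trivially on $\sigma_0$, and $\sigma=\sigma_0\oplus\sigma_0^\perp$ is a decomposition of representations of $P$. By part (i), applied to $\sigma_0^\perp$, every Hecke eigenvector $F$ takes its values in $\sigma_0$.

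It remains to locate the eigenvalue $\lambda$ of $F$. Since $G=PK$, the vector $F(1)$ is non-zero, and it is fixed by $M\cap K$. Let $\mathcal H_M$ be the Hecke algebra of $(M,M\cap K)$, and let $r:\mathcal H\to\mathcal H_M$ be the normalized constant term homomorphism. Because $N$ acts trivially on $\sigma_0$, we have
$$\sigma_0(r(T))F(1)=\lambda(T)F(1)\qquad(T\in\mathcal H).$$

Decompose $\sigma_0$ as a direct integral of irreducible unitary representations of $M$. Almost every constituent in which $F(1)$ has a non-zero component is unramified, and its Hecke character $\lambda_M$ satisfies $\lambda_M\circ r=\lambda$. The representation induced from such a constituent has Hecke character $\lambda$. Thus $\lambda\in\mathcal I_P$. ∎

## References

[1] I. N. Bernstein and A. V. Zelevinsky, *Induced representations of reductive $p$-adic groups I*, Ann. Sci. École Norm. Sup. 10 (1977).

[2] S. Brooks and E. Lindenstrauss, *Graph eigenfunctions and quantum unique ergodicity*, arXiv:1006.3583.

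[3] P. Cartier, *Representations of $p$-adic groups: a survey*, Proc. Sympos. Pure Math. 33, Part 1 (1979).

[4] W. Casselman, *Introduction to the theory of admissible representations of $p$-adic reductive groups*, notes.

[5] W. Casselman, *The unramified principal series of $p$-adic groups I*, Compositio Math. 40 (1980).

[6] A. Cohen, Z. Li and Z. Tao, *Escape of mass for finite-area hyperbolic surfaces*, arXiv:2610.37573.

[7] S. Edwards and H. Oh, *Temperedness of $L^2(\Gamma\backslash G)$ and positive eigenfunctions in higher rank*, arXiv:2202.06203.

[8] A. de Faveri and Z. Shem-Tov, *Non-escape of mass for arithmetic quantum limits on hyperbolic 4-manifolds*, arXiv:2405.04221.

[9] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[10] J. Franke, *Harmonic analysis in weighted $L_2$-spaces*, Ann. Sci. École Norm. Sup. 31 (1998).

[11] R. Godement, *Domaines fondamentaux des groupes arithmétiques*, Séminaire Bourbaki, Exp. 257.

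[12] E. Lindenstrauss, *Invariant measures and arithmetic quantum unique ergodicity*, Ann. of Math. 163 (2006).

[13] W. Luo, Z. Rudnick and P. Sarnak, *On the generalized Ramanujan conjecture for $GL(n)$*, Proc. Sympos. Pure Math. 66, Part 2 (1999).

[14] Z. Rudnick and P. Sarnak, *The behaviour of eigenstates of arithmetic hyperbolic manifolds*, Comm. Math. Phys. 161 (1994).

[15] A. Silberger, *The Langlands quotient theorem for $p$-adic groups*, Math. Ann. 236 (1978).

[16] L. Silberman and A. Venkatesh, *Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras*, arXiv:1606.02267.

[17] K. Soundararajan, *Quantum unique ergodicity for $SL_2(\mathbb Z)\backslash\mathbb H$*, Ann. of Math. 172 (2010).

[18] T. Weich and L. L. Wolf, *Absence of principal eigenvalues for higher rank locally symmetric spaces*, arXiv:2205.03167.

[19] A. Zaman, *Escape of mass on Hilbert modular varieties*, J. Number Theory 132 (2012).
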